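# Clock spacing is equivalent to sine-kernel universality, with sharp sparseness and decay conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breuer and Weissman proved sine-kernel asymptotics, and hence clock spacing of eigenvalues, for Pearson potentials that are sufficiently sparse in a non-explicit sense. We prove that clock spacing and sine-kernel asymptotics are equivalent for every half-line Schrödinger operator. For decaying potentials we characterize both by a scalar condition at real energy. This gives the exact sparseness condition in the Breuer–Weissman theorem, and every Pearson potential satisfies it. We also construct potentials with purely singular continuous spectrum and uniform clock spacing under any prescribed decreasing envelope outside $L^2$, which is optimal.

## 1. Introduction and results

Let $V\in L^1_{\rm loc}[0,\infty)$ be real. Let $u(z,x)$ and $v(z,x)$ solve $-y''+Vy=zy$ with $u=v'=1$ and $u'=v=0$ at $x=0$. Primes denote $x$-derivatives. The Christoffel–Darboux kernel is
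$$S_L(z,w)=\int_0^L u(z,x)u(w,x)\,dx .$$
Let $H^L$ be $-d^2/dx^2+V$ on $[0,L]$ with Neumann conditions at both ends. Number its eigenvalues around $\xi\in\mathbb R$ as
$$\dots<\xi^L_{-1}<\xi\le \xi^L_0<\xi^L_1<\cdots .$$
In the limit point case, $\mu$ denotes the spectral measure of the half-line Neumann operator. Thus $f\mapsto\int f(x)u(\cdot,x)\,dx$ is unitary onto $L^2(\mu)$.

Let $K\subset\mathbb R$ be compact, possibly a single point. A *scale* is a function
$$\tau=\tau(L,\xi)=\pi\rho(\xi)\ell(L),$$
where $\rho>0$ is continuous on $K$ and $\ell$ is an increasing homeomorphism of $[0,\infty)$. Write $\operatorname{sinc}a=(\sin a)/a$. We consider two properties, each uniform in $\xi\in K$ as the real variable $L$ tends to $\infty$.

**(C) Clock spacing.** For each $j\in\mathbb Z$, the eigenvalue $\xi_j^L$ exists for large $L$, and $\tau\,(\xi^L_{j+1}-\xi^L_j)\to\pi$.

**(S) Sine-kernel asymptotics.** Locally uniformly in $(a,b)\in\mathbb C^2$,
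$$\frac{S_L(\xi+a/\tau,\ \xi+b/\tau)}{S_L(\xi,\xi)}\to\operatorname{sinc}(a-b).$$

For $\xi=k^2>0$, the *free scale* is $\tau=L/(2k)$. It corresponds to the free density of states $\rho=1/(2\pi\sqrt\xi)$. We call $V$ *universal* if (S) holds at the free scale on every compact $K\subset(0,\infty)$.

### Previous results

The implication (S)⇒(C) is the Freud–Levin theorem; see [LL1, ALS].

Breuer and Weissman [BW] studied potentials
$$V(x)=\sum_n\lambda_nW(x-N_n),\qquad \lambda_n\to0, \tag{1}$$
with $W\ge0$ smooth and supported in $[0,1]$. They proved (S) at the free scale, for $a,b$ in a strip, provided each $N_{n+1}$ exceeds an unspecified threshold depending on $N_1,\dots,N_n$ and on $(\lambda_n)$. The discrete analogues [B1, BS] have the same restriction. If $W\ne0$, $N_n/N_{n+1}\to0$ and $\sum\lambda_n^2=\infty$, the spectrum in $(0,\infty)$ is purely singular continuous [KLS, Theorem 1.6]. These singular examples are not $O(x^{-\delta})$ for any $\delta>0$.

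Maltsev [M] and Eichinger [E] proved uniform universality at scale $L$ under hypotheses that include a continuous positive spectral density. The strongest local result is due to Eichinger, Lukić and Woracek, extending [ELS]. Their general theorem includes limit point Schrödinger operators, for which it gives:

> **[ELW, Section 1].** The tangent measures of $\mu$ at $\xi$ are exactly the positive multiples of Lebesgue measure if and only if the limit in (S) holds at $\xi$ with $\tau=\pi h(S_L(\xi,\xi))$ for some $h$ regularly varying of index $1$.

They also show that this forces $\mu$ to be one-dimensional, and obtain further singular examples by prescribing the measure. Their criterion is a condition on $\mu$, and its scale is implicit.

In terms of $V$, Lukić and Simanek [LS] bound the gaps of Dirichlet truncations by $O\big(L^{-1}(1+\int_0^L|V|)\big)$. For random potentials of size $x^{-\alpha}$, Kotani and Nakano [KN] obtain clock statistics for $\alpha>1/2$ and $\beta$-ensemble statistics for $\alpha=1/2$.

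Levin and Lubinsky [LL2] derive universality from local limits of the values of orthogonal polynomials. To my knowledge, no earlier result derives it from the spacing alone.

### New results

Define $L_t$ by $\ell(L_t)=t\,\ell(L)$. Abbreviate $S_L=S_L(\xi,\xi)$, and at energy $\xi$ put
$$D_L=\int_0^Lu^2\int_0^Lv^2-\Big(\int_0^Luv\Big)^2 .$$

**Theorem 1 (converse of the Freud–Levin theorem).** *For every real $V\in L^1_{\rm loc}[0,\infty)$, every compact $K$ and every scale, (C) and (S) are equivalent. They imply, uniformly on $K$,*
$$S_{L_t}/S_L\to t\quad(0<t\le1),\qquad D_L/\tau^2\to1. \tag{2}$$

**Corollary 2.** *Assume the limit point case.*

*(a) Property (C) holds at $\xi$ for some scale if and only if the tangent measures of $\mu$ at $\xi$ are exactly the positive multiples of Lebesgue measure.*

*(b) In that case $\mu([\xi-\varepsilon,\xi+\varepsilon])\le\varepsilon^{1-o(1)}$ as $\varepsilon\to0$. Hence every Borel set of such points with Hausdorff dimension less than $1$ is $\mu$-null.*

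For $\xi=k^2>0$, let $T(x_2,x_1)\in SL_2(\mathbb R)$ be the matrix that transfers $(y,y'/k)$ from $x_1$ to $x_2$, for solutions $y$ at energy $\xi$.

**Theorem 3 (decaying potentials).** *Suppose $\int_x^{x+1}|V|\to0$, and let $K\subset(0,\infty)$ be compact. The following are equivalent:*

1. *(C) holds on $K$ at the free scale.*
2. *(S) holds on $K$ at the free scale.*
3. *$4\xi D_L/L^2\to1$ uniformly on $K$.*
4. *$L^{-2}\int_0^L\!\int_0^L\|T(x_2,x_1)\|^2dx_1dx_2\to1$ uniformly on $K$.*

*In particular, $V$ is universal whenever $\int_x^{2x}|V|\to0$.*

**Theorem 4 (exact sparseness condition).** *Let $W\in L^1$ be real and nonzero, with compact support in $[0,\infty)$. Let $N_1>0$ and $\inf_n(N_{n+1}-N_n)>0$. Then (1) is universal for every real null sequence $(\lambda_n)$ if and only if*
$$\sup_{x>0}\#\{n:\ x\le N_n\le2x\}<\infty. \tag{3}$$
*If (3) fails, $k>0$, and $\int W(x)e^{2ikx}dx\ne0$, then for some null sequence $\lambda_n\ge0$ even (C) fails at $k^2$ at the free scale.*

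Thus every Pearson sequence, meaning $N_n/N_{n+1}\to0$, is allowed. So is $N_n=q^n$ for any $q>1$. For bounded $W\ge0$, the explicit potential $\sum n^{-1/2}W(x-n!)$ is universal and, by [KLS], purely singular continuous on $(0,\infty)$.

**Theorem 5 (optimal decay and optimal singularity).**

*(a) Let $\Gamma:[0,\infty)\to(0,\infty)$ be nonincreasing with $\int\Gamma^2=\infty$. There is a universal $V$ with $|V|\le\Gamma$ and purely singular continuous spectrum on $(0,\infty)$.*

*(b) Let $h$ be a Hausdorff gauge function with $h(t)=O(t^\gamma)$ as $t\to0$ for every $\gamma<1$. There is a universal $V=o(x^{-1/2})$ such that $\mu|_{(0,\infty)}$ is singular continuous and carried by a set of zero $h$-Hausdorff measure.*

Part (a) applies, for example, to $\Gamma(x)\sim(x\log x)^{-1/2}$. It is optimal because $V\in L^2$ implies absolutely continuous spectrum $[0,\infty)$ [DK]. By Corollary 2, part (b) fails for every gauge $t^\gamma$ with $\gamma<1$.

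**Sources of ideas.** The use of normal families and exponential type follows Lubinsky [L]. Rescaling Herglotz functions and comparing with a constant canonical system come from [B2, ELS]. The Gram matrix of solutions appears in [KKL]. Section 5 uses random positions of sparse barriers, as in [Z], and a Hellinger-type estimate in the spirit of Kakutani's theorem. The result of [ELW] is used only for Corollary 2(a).

## 2. Proof of Theorem 1

To prove a uniform limit, it suffices to show that every sequence $(\xi_n,L_n)$ with $\xi_n\in K$ and $L_n\to\infty$ has a subsequence along which the limit holds. We suppress $n$ and pass to subsequences freely. Put
$$z_a=\xi+a/\tau,\qquad a_j=\tau(\xi_j^L-\xi).$$

Differentiating a Wronskian gives the Christoffel–Darboux formula
$$S_L(z,w)=\frac{u(z,L)u'(w,L)-u(w,L)u'(z,L)}{z-w}
=u'(z,L)u'(w,L)\,\frac{m(z)-m(w)}{z-w}, \tag{4}$$
where $m(z)=u(z,L)/u'(z,L)$. Thus $m$ is a meromorphic Herglotz function. Its poles are the eigenvalues of $H^L$, which are the zeros of $u'(\cdot,L)$, all simple.

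### 2.1. (S) implies (C)

This is the Freud–Levin argument. By (S), $S_L(\xi,z_b)=0$ for some $b\in(\pi/2,3\pi/2)$. By (4), $m(\xi)=m(z_b)$ in $\mathbb R\cup\{\infty\}$. Since $m$ increases strictly between poles, it has a pole in $[\xi,z_b]$. So $a_0$ is bounded, and we may assume $a_0\to\alpha$.

By (4), the zeros of $S_L(\xi_0^L,\cdot)$ are exactly the other eigenvalues. Hurwitz's theorem and (S) give $a_j\to\alpha+\pi j$, which is (C).

### 2.2. (C) implies (S)

Assume (C). Since $a_{-1}<0\le a_0$, we may assume that $a_j\to\alpha+\pi j$ for all $j$.

We first find a nearby length whose eigenvalues are shifted by half a spacing. The two spectra determine the kernel up to a zero-free factor. Comparing different lengths then removes that factor.

**Lemma 6.** *There is $L^+>L$ such that, in the variable $a$, the eigenvalues of $H^{L^+}$ converge to the lattice $\alpha+\pi/2+\pi\mathbb Z$.*

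*Proof.* Let $Z(z,x)$ count the zeros of $u(z,\cdot)$ in $(0,x]$. By Sturm's oscillation theorem, the number of eigenvalues of $H^x$ in $(-\infty,z]$ is $Z(z,x)$ or $Z(z,x)+1$.

Fix $t>1$ and put
$$A=\frac8{t-1},\qquad z^*=\frac{\xi_0^L+\xi_1^L}2,\qquad z^-=z^*-\frac{\pi A}\tau .$$
By (C), the interval $(z^-,z^*]$ eventually contains at most $A+2$ eigenvalues of $H^L$ and at least $tA-2$ eigenvalues of $H^{L_t}$. Since $Z(z^-,L_t)\ge Z(z^-,L)$,
$$Z(z^*,L_t)-Z(z^*,L)\ge(tA-3)-(A+3)=2 .$$
By Rolle's theorem, $u'(z^*,\cdot)$ vanishes somewhere in $(L,L_t)$.

Let $L^+$ be its first zero after $L$; note that $u'(z^*,L)\neq0$. As $t>1$ was arbitrary, $\ell(L^+)/\ell(L)\to1$. Since $z^*$ is an eigenvalue of $H^{L^+}$, the lemma follows from (C) at $L^+$. ∎

**Lemma 7.** *For each $r>0$ and all large $L$, uniformly on $K$, the function $S_L(z,z)$ has no zeros in $|z-\xi|\le r/\tau$. Let $g_L$ be its analytic square root there, positive on the real axis. Then, uniformly on $K$ and locally uniformly in $a,b$,*
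$$\frac{S_L(z_a,z_b)}{g_L(z_a)g_L(z_b)}\to\operatorname{sinc}(a-b). \tag{5}$$

*Proof.* Let $y(z,\cdot)$ be the solution with $y(z,L^+)=1$ and $y'(z,L^+)=0$. By reflection, $\tilde m(z)=-y(z,L)/y'(z,L)$ is a meromorphic Herglotz function. Constancy of the Wronskian gives
$$F:=m+\tilde m=-\frac{u'(z,L^+)}{u'(z,L)\,y'(z,L)} .$$
Every zero of $F$ is an eigenvalue of $H^{L^+}$. Every pole of $m$ or $\tilde m$ is a pole of $F$, because all residues are negative.

*Step 1: the poles of $\tilde m$ leave every bounded set of the $a$-plane.* Fix $J$. By Lemma 6, eventually none of the points $\xi_j^L$ with $|j|\le J$ is an eigenvalue of $H^{L^+}$, and each gap between them contains exactly one such eigenvalue. The function $F$ vanishes between any two of its poles, so $\tilde m$ has no pole inside these gaps. It has no pole at their endpoints either, because $u'(z,L)=y'(z,L)=0$ would force $u'(z,L^+)=0$.

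*Step 2: the limit of $F$.* By Step 1, the indicator function of $\Sigma=\{s\in\mathbb R:F(z_s)<0\}$ converges almost everywhere to that of $\{s:-\cot(s-\alpha)<0\}$. For $\operatorname{Im}a>0$, the exponential representation of Herglotz functions and dominated convergence give
$$\frac{F(z_a)}{|F(z_i)|}=\exp\int_\Sigma\Big(\frac1{s-a}-\frac s{1+s^2}\Big)ds\ \longrightarrow\ F_\infty(a):=-\kappa\cot(a-\alpha),$$
where $\kappa=1/|\cot(i-\alpha)|$.

*Step 3: the limit of $m$.* Write
$$\tilde f(a):=\frac{\tilde m(z_a)-\operatorname{Re}\tilde m(z_i)}{|F(z_i)|}=\int_{\mathbb R\cup\{\infty\}}\frac{1+sa}{s-a}\,d\sigma(s).$$
The positive measure $\sigma$ has mass $\operatorname{Im}\tilde f(i)\le1$, and its support escapes to $\infty$ by Step 1. Along a subsequence, therefore, $\tilde f(a)\to\beta a$ with $\beta\ge0$. Since $\operatorname{Im}\tilde m\le\operatorname{Im}F$, we have $\beta s\le\operatorname{Im}F_\infty(is)$ for all $s>0$. The right side is bounded as $s\to\infty$, so $\beta=0$. Hence
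$$f(a):=\frac{m(z_a)+\operatorname{Re}\tilde m(z_i)}{|F(z_i)|}\to F_\infty(a)\qquad(\operatorname{Im}a>0).$$
By their Herglotz representations, the functions $f$ are eventually uniformly bounded on compact sets disjoint from $\alpha+\pi\mathbb Z$. By Vitali's theorem, they converge uniformly on such sets.

*Step 4: the kernel.* Take a disc $|a|<r'$, with $r'>r$, whose boundary avoids $\alpha+\pi\mathbb Z$. Let $p(a)=\prod_{|a_j|<r'}(a-a_j)$, with limit $p_\infty$. By the maximum principle, $pf\to p_\infty F_\infty$ uniformly on the disc. Therefore, locally uniformly on the bidisc,
$$p(a)p(b)\frac{f(a)-f(b)}{a-b}\to\kappa\,\chi(a)\chi(b)\operatorname{sinc}(a-b),\qquad \chi(a)=\frac{p_\infty(a)}{\sin(a-\alpha)} .$$
Both $\chi(a)$ and $u'(z_a,L)/p(a)$ are analytic and zero-free on the disc. So (4) gives
$$S_L(z_a,z_b)=q(a)q(b)\big(\operatorname{sinc}(a-b)+o(1)\big)$$
with $q$ analytic and zero-free, depending on $n$. Setting $b=a$ shows that $g_L$ exists and that $g_L(z_a)=\pm q(a)(1+o(1))$, with a sign independent of $a$. This proves (5). ∎

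**Lemma 8.** *If $L^-\le L$ and $\ell(L^-)/\ell(L)\to t\in(0,1]$, then $g_{L^-}(z_a)/g_L(z_a)\to\sqrt t$ locally uniformly in $a$.*

*Proof.* Denote the ratio by $\gamma(a)$. We have
$$S_{L^-}(z,\bar z)\le S_L(z,\bar z),\qquad 1\le\operatorname{sinc}(iy)\le e^{|y|}\quad(y\in\mathbb R).$$
Applying (5) at both lengths gives $|\gamma(a)|^2\le e^{2|\operatorname{Im}a|}+o(1)$ locally uniformly. Along a subsequence, $\gamma$ thus converges to an entire function $\gamma_\infty$ with $|\gamma_\infty(a)|\le e^{|\operatorname{Im}a|}$. Put
$$s=\gamma_\infty(0)^2=\lim S_{L^-}/S_L .$$

Suppose first that $s>0$. By Hurwitz's theorem, $\gamma_\infty$ has no zeros, so it is the exponential of an affine function. It is positive and bounded on $\mathbb R$, so $\gamma_\infty\equiv\sqrt s$. We show that $s=t$.

Let $e_j=u(\xi_j^L,\cdot)/g_L(\xi_j^L)$ be the orthonormal eigenfunctions of $H^L$. Let $e_0^-,e_1^-$ be the corresponding eigenfunctions of $H^{L^-}$, extended by zero. By (C), we may assume that their eigenvalues converge in the variable $a$ to $b_0$ and $b_1=b_0+\pi/t$.

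Choose a real unit vector $\varphi$ in the span of $e_0^-,e_1^-$ with $\varphi(L^-)=0$. We may assume its coefficients converge to $c_0,c_1$, with $c_0^2+c_1^2=1$. By (5) at $L^-$,
$$\langle\varphi,e_j\rangle\to\sqrt s\,\Phi(\alpha+\pi j),\qquad
\Phi(a)=c_0\operatorname{sinc}(t(a-b_0))+c_1\operatorname{sinc}(t(a-b_1)).$$
Both $\varphi$ and $\varphi'$ vanish at $L^-$, so $\varphi$ belongs to the domain of $H^L$. Consequently
$$\sum_ja_j^2\langle\varphi,e_j\rangle^2=\|\tau(H^L-\xi)\varphi\|^2=O(1).$$
This bounds the tails in Parseval's identity $\sum_j\langle\varphi,e_j\rangle^2=1$ uniformly, so we may pass to the limit in it.

The function $\Phi\in L^2(\mathbb R)$ has exponential type at most $1$, and its two summands are orthogonal. The sampling theorem gives
$$1=s\sum_{j\in\mathbb Z}\Phi(\alpha+\pi j)^2=\frac s\pi\int_{\mathbb R}\Phi^2=\frac st .$$

It remains to exclude $s=0$. In that case, by continuity we can choose $L^\circ\in[L^-,L]$ with $S_{L^\circ}=(t/2)S_L$. Along a subsequence, $\ell(L^\circ)/\ell(L)\to t^\circ\ge t$. The case already proved gives $t^\circ=t/2$, a contradiction. ∎

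Taking $a=0$ in Lemma 8 proves the first limit in (2).

We will use the following fact twice. It follows by iteration.

**(I)** If $M\ge0$ is locally bounded for large $L$ and $M(L)\le\frac23M(L_{1/2})+o(1)$, then $M(L)\to0$.

Fix $r$. Let $\Lambda_L(z)=\log(g_L(z)/g_L(\xi))$, with $\Lambda_L(\xi)=0$, and set
$$M(L)=\sup_{\xi\in K}\ \sup_{|z-\xi|\le r/\tau}|\Lambda_L(z)| .$$
By Lemma 7 and joint continuity, $M$ is locally bounded for large $L$. By Lemma 8, $\Lambda_L-\Lambda_{L_{1/2}}\to0$ uniformly on $|z-\xi|\le r/\tau$.

The disc that defines $M(L_{1/2})$ has radius $2r/\tau$. By the Schwarz lemma, $|\Lambda_{L_{1/2}}|\le\frac12M(L_{1/2})$ on the smaller disc. Hence $M(L)\le\frac12M(L_{1/2})+o(1)$, and $M(L)\to0$ by (I). Together with (5), this proves (S).

### 2.3. The determinant

Let $\dot u=\partial_zu(\xi,\cdot)$ and $P_x=\int_0^x\dot u^2$. Variation of parameters gives
$$\dot u(x)=u(x)\int_0^xuv-v(x)S_x .$$
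Direct differentiation then shows that
$$\frac d{dx}\frac{D_x}{S_x}=\frac{\dot u(x)^2}{S_x^2}. \tag{6}$$

Differentiating (S) in $a$ and $b$ at $0$ gives $P_L/(\tau^2S_L)\to1/3$. Thus
$$S_{L_t}/S_L\to t,\qquad P_{L_t}/(\tau^2S_L)\to t^3/3 .$$
By monotonicity, both limits are uniform in $t\in[1/2,1]$. Integrating (6),
$$\frac{S_L}{\tau^2}\Big(\frac{D_L}{S_L}-\frac{D_{L_{1/2}}}{S_{L_{1/2}}}\Big)\to\int_{1/2}^1\frac{d(t^3/3)}{t^2}=\frac12 .$$
For $d(L)=D_L/\tau(L,\xi)^2$, this reads
$$d(L)=\tfrac12+o(1)+(\tfrac12+o(1))\,d(L_{1/2}).$$
Applying (I) to $\sup_K|d(L)-1|$ completes the proof of Theorem 1. ∎

### 2.4. Proof of Corollary 2

(a) Assume (C) at $\xi$. By Theorem 1, (S) holds, and $S_L$ is an increasing, regularly varying function of $\tau$ of index $1$. Its inverse is also regularly varying of index $1$, so [ELW] applies.

Conversely, the tangent measure condition excludes an atom at $\xi$, so $S_L\to\infty$. The regularly varying function supplied by [ELW] is asymptotic to an increasing homeomorphism of $[0,\infty)$. So (S), and hence (C), holds for a scale in our sense.

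(b) Parseval's identity gives $\int S_L(\xi,w)^2d\mu(w)=S_L$. Since $\operatorname{sinc}^2>0.7$ on $[-1,1]$, property (S) yields, for large $L$ and uniformly on $K$,
$$\mu([\xi-1/\tau,\ \xi+1/\tau])\le2/S_L. \tag{7}$$
By (2), $S_L=\tau^{1+o(1)}$, which gives the bound. The last assertion follows from the mass distribution principle. ∎

## 3. Proof of Theorem 3

Constants may depend on $K$ and $V$, and all estimates are uniform on $K$. For a nonzero real solution $y$ at energy $\xi=k^2$, we use the Prüfer variables of [KLS], defined by $y=R\sin\theta$ and $y'=kR\cos\theta$. They satisfy
$$(\log R)'=\frac V{2k}\sin2\theta,\qquad \theta'=k-\frac V{2k}(1-\cos2\theta). \tag{8}$$

On the space of real solutions, define the quadratic forms
$$G_x(y)=\int_0^xy^2,\qquad Q_x(y)=\frac12\int_0^xR^2 .$$
Determinants are taken in any basis $y_1,y_2$ with $y_1y_2'-y_1'y_2=1$, so $\det G_L=D_L$. In such a basis put
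$$Y=\begin{pmatrix}\sqrt k\,y_1&\sqrt k\,y_2\\ y_1'/\sqrt k&y_2'/\sqrt k\end{pmatrix},\qquad A=Y^{\mathsf T}Y .$$
Then $\det A=1$, $Q_x=\frac1{2k}\int_0^xA$, and $T(x_2,x_1)=Y(x_2)Y(x_1)^{-1}$. For $2\times2$ matrices of determinant one,
$$\det\int A=\frac12\iint\operatorname{tr}\big(A(x_2)A(x_1)^{-1}\big).$$
Therefore
$$4\xi\det Q_L=\frac12\int_0^L\!\!\int_0^L\big(\|T\|^2+\|T\|^{-2}\big)dx_1dx_2. \tag{9}$$

Let $\langle\cdot\rangle$ denote an average. For functions $\sigma\ge1$,
$$\langle\sigma+\sigma^{-1}\rangle\to2\quad\Longleftrightarrow\quad\langle\sigma\rangle\to1. \tag{10}$$
One direction follows from $0\le\sigma+\sigma^{-1}-2\le\sigma-1$. The other follows from $(\sigma-1)^2=\sigma(\sigma+\sigma^{-1}-2)$ and Cauchy–Schwarz.

**Lemma 9.** *For large $L$, $Q_L\le CG_L$. If $\det G_L=O(L^2)$ or $\det Q_L=O(L^2)$, then, uniformly in $y\neq0$,*
$$\sup_{x\le L}|G_x(y)-Q_x(y)|=o(Q_L(y)).$$

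*Proof.* The identity $y^2-\frac12R^2=\frac1{2k^2}\big(Vy^2-(yy')'\big)$ gives
$$|G_x-Q_x|\le C\Big(R(0)^2+R(x)^2+\int_0^x|V|R^2\Big).$$
Fix $B>1$. Every sufficiently distant interval $I$ of length $B$ has $\int_I|V|\le1$. By (8), $R$ varies on $I$ by a factor bounded independently of $B$. Hence
$$\sup_IR^2+\int_I|V|R^2\le \frac CB\int_IR^2 .$$
Cover all but a fixed initial part of $[0,L]$ by such subintervals, with overlap at most two. For large $L$ this gives
$$\sup_{x\le L}|G_x-Q_x|\le\frac CBQ_L+C_BR(0)^2. \tag{11}$$
By compactness, $R(0)^2\le CG_1(y)$. So (11), with one large $B$, proves $Q_L\le CG_L$.

Either hypothesis now gives $\det Q_L=O(L^2)$. Since $\|T(x_2,x_1)\|\ge R(x_2)/R(x_1)$, formula (9) and Cauchy–Schwarz yield
$$CL^2\ge\int_0^LR^2\int_{L/2}^LR^{-2}\ge\frac{L^2}4\,\frac{Q_L(y)}{Q_L(y)-Q_{L/2}(y)} .$$
Thus $Q_{L/2}\le(1-c)Q_L$ for some $c>0$ and all large $L$. It follows that $Q_L(y)/R(0)^2\to\infty$ uniformly. In (11), let $L\to\infty$ and then $B\to\infty$. ∎

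Theorem 1 gives $1\Leftrightarrow2\Rightarrow3$. Under either 3 or 4, Lemma 9 gives $\det G_L/\det Q_L\to1$. So (9) and (10) show that $3\Leftrightarrow4$.

**Proof of $4\Rightarrow2$.** For each $L$ and $\xi$, choose a basis of Wronskian one with $y_1=cu$, where $c>0$, such that $y_1,y_2$ are $Q_L$-orthogonal and have equal $Q_L$-norms. By (9), in this basis $Q_L=(1+o(1))\tau I$.

The average over $[0,L]$ of $\operatorname{tr}A=\|A\|+\|A\|^{-1}$ therefore tends to $2$. By (10), the average of $\|A-I\|=\|A\|-1$ tends to $0$.

Put $\mathbf y=(y_1,y_2)^{\mathsf T}$ and $\mathcal H(s)=2k\,\mathbf y(sL)\mathbf y(sL)^{\mathsf T}$. By the preceding paragraph and Lemma 9,
$$\int_0^s\mathcal H=\frac{G_{sL}}\tau\to sI\ \text{ uniformly on }[0,1],\qquad \int_0^1\|\mathcal H\|=O(1). \tag{12}$$

Define $B_a(s)\in\mathbb C^2$ by
$$cu(z_a,sL)=\mathbf y(sL)^{\mathsf T}B_a(s),\qquad cu'(z_a,sL)=\mathbf y'(sL)^{\mathsf T}B_a(s).$$
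Variation of parameters gives
$$\frac{dB_a}{ds}=aJ\mathcal HB_a,\qquad B_a(0)=\binom10,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
By Gronwall's inequality, $B_a$ is bounded and has bounded variation, uniformly for bounded $a$. Integration by parts and (12) show that
$$e^{-asJ}B_a(s)-B_a(0)=a\int_0^se^{-arJ}J(\mathcal H(r)-I)B_a(r)\,dr\to0 .$$
So $B_a(s)\to(\cos as,-\sin as)^{\mathsf T}$ uniformly. One more integration by parts gives
$$\frac{c^2}\tau S_L(z_a,z_b)=\int_0^1B_a^{\mathsf T}\mathcal HB_b\,ds\to\int_0^1\cos((a-b)s)\,ds=\operatorname{sinc}(a-b).$$
Dividing by the value at $a=b=0$ proves (S).

**A sufficient condition.** Suppose that
$$\sup_{\xi\in K}\ \sup_{x\le x_2\le2x}\|T(x_2,x)\|\to1\qquad(x\to\infty). \tag{13}$$
Then $\|T(s_2L,s_1L)\|\to1$ for fixed $s_1,s_2\in(0,1]$. Multiplying over dyadic intervals gives
$$\|T(s_2L,s_1L)\|^2\le C\min(s_1,s_2)^{-1/2}.$$
Condition 4 follows by dominated convergence.

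By (8), $\log\|T(x_2,x)\|\le\frac1{2k}\int_x^{x_2}|V|$. So $\int_x^{2x}|V|\to0$ implies (13), and Theorem 3 is proved. ∎

For later use, let $R_u$ be the Prüfer amplitude of $u$. Under (13), the first assertion of Lemma 9 gives, for large $L$,
$$S_L\ge c\,L\,R_u(L)^2. \tag{14}$$

## 4. Proof of Theorem 4

If (3) holds and $\lambda_n\to0$, then $\int_x^{2x}|V|\to0$. So $V$ is universal by Theorem 3.

Suppose (3) fails. Take $k>0$ with $w:=|\int We^{2ikx}dx|>0$. Such $k$ exist because $W$ is real and nonzero. Let $\operatorname{supp}W\subset[0,d]$.

Choose $x_1\ge d$ and $x_{m+1}\ge6x_m$ so that $[x_m,2x_m]$ contains at least $7m$ of the $N_n$. Among these, select $m$ for which the numbers $e^{2ikN_n}$ lie in one arc of length $2\pi/7$. Give these indices the amplitude $\lambda_n=\delta/m$, and set all unselected amplitudes to zero.

Then $\lambda_n\to0$, and $\int_x^{x+1}|V|\to0$ because the $N_n$ are separated. On $I_m=[x_m,3x_m]$,
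$$\int_{I_m}|V|\le\delta\|W\|_1,\qquad\Big|\int_{I_m}Ve^{2ikx}dx\Big|\ge\frac{\delta w}2 .$$
By (8), $\theta(x)=kx+\theta_0+O(\delta)$ on $I_m$, where $\theta_0$ can be prescribed by choosing the solution. Thus
$$\log\frac{R(3x_m)}{R(x_m)}=\frac1{2k}\operatorname{Im}\Big(e^{2i\theta_0}\int_{I_m}Ve^{2ikx}dx\Big)+O(\delta^2),$$
uniformly in $m$. For a small fixed $\delta>0$, we get $\log\|T(3x_m,x_m)\|\ge\delta w/(8k)$ for all $m$.

The potential vanishes on $(x_m/2,x_m)$ and on $(3x_m,4x_m)$, so transfer matrices within these intervals are rotations. For $L=4x_m$, it follows that $\|T\|\ge e^{\delta w/(8k)}$ on a fixed fraction of $[0,L]^2$. Since $\|T\|\ge1$ everywhere, condition 4 of Theorem 3 fails at $k^2$. Hence so do (C) and (S). ∎

## 5. Proof of Theorem 5

We replace the fixed bump $W$ by long oscillating bumps whose frequency increases linearly.

### 5.1. One bump

**Lemma 10.** *On $[0,N]$ let $V(x)=\lambda\cos(cx^2/2)$, where $c=M/N$ and $\lambda=\varepsilon\sqrt c$. Suppose that*
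$$c\to0,\qquad M\to\infty,\qquad 0<\varepsilon M\le1. \tag{15}$$
*Then, uniformly for $k$ in compact subsets of $(0,\infty)$,*
$$\sup_{x_1,x_2\in[0,N]}\log\|T(x_2,x_1)\|=O(\varepsilon),\qquad
\log\|T(N,0)\|=\Big(\frac{\sqrt{2\pi}}{4k}+o(1)\Big)\varepsilon .$$

*Proof.* Put $\phi=cx^2/2$ and $\psi=2\theta-\phi$. By (8),
$$(\log R)'=\frac\lambda{4k}\big(\sin(2\theta+\phi)+\sin\psi\big),\qquad 2\theta'=2k-E,$$
where $E=\frac\lambda k\cos\phi\,(1-\cos2\theta)=O(\lambda)$.

For integers $p,q$, let $\Psi=2p\theta+q\phi$ and $\omega=2pk+qcx$, so that $\Psi'=\omega-pE$. On an interval where $\omega\ne0$, integration by parts gives
$$\int f\sin\Psi=\Big[-\frac f\omega\cos\Psi\Big]+\int\Big(\frac f\omega\Big)'\cos\Psi+p\int\frac f\omega E\sin\Psi. \tag{16}$$
All bounds below are uniform over solutions and over subintervals of the indicated regions.

With $f=\lambda$, formula (16) gives on $[0,N]$
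$$\int\lambda\sin(2\theta+\phi)=O(\lambda+\varepsilon^2\log M)=o(\varepsilon).$$

To treat $\int\lambda\sin\psi$, put $\Delta=2k-cx$ and $A=\min(\varepsilon^{-1/3},c^{-1/3})$. Then $A\to\infty$, $A\sqrt c\to0$ and $A^2\varepsilon\to0$. There are three regions.

*The region $|\Delta|\ge k/2$.* The same estimate gives $o(\varepsilon)$.

*The region $A\sqrt c\le|\Delta|\le k/2$.* Apply (16) with $f=\lambda$ and $\omega=\Delta$. The first two terms are $O(\varepsilon/A)$. The third is $\frac{\lambda^2}k\int\Delta^{-1}\cos\phi\,(1-\cos2\theta)\sin\psi$, and
$$\cos\phi\,(1-\cos2\theta)\sin\psi=\tfrac12\sin2\theta+\tfrac12\sin(2\theta-2\phi)-\tfrac14\sin4\theta-\tfrac14\sin(4\theta-2\phi)+\tfrac14\sin2\phi .$$
The five corresponding functions $\omega$ are
$$2k,\qquad 2\Delta-2k,\qquad 4k,\qquad 2\Delta,\qquad 4k-2\Delta .$$
In this region each satisfies $|\omega|\ge|\Delta|$ and $|\omega'|\le2c$. Applying (16) to each, with $f=\lambda^2/\Delta$, bounds the third term by
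$$C\Big(\frac{\lambda^2}{A^2c}+\lambda^2\int\frac{c\,dx}{|\Delta|^3}+\lambda^3\int\frac{dx}{\Delta^2}\Big)=O\Big(\frac{\varepsilon^2}{A^2}+\frac{\varepsilon^3}A\Big).$$
So this region also contributes $o(\varepsilon)$.

*The region $|\Delta|\le A\sqrt c$.* This is the interval $|x-x_0|\le A/\sqrt c$ with $x_0=2k/c$, and it eventually lies in $[0,N]$. With $s=\sqrt c\,(x-x_0)$ we have $\psi(x)=\psi(x_0)-s^2/2+O(A\varepsilon)$. Therefore
$$\int\lambda\sin\psi\,dx=\varepsilon\int\sin\big(\psi(x_0)-s^2/2\big)ds+O(A^2\varepsilon^2).$$
Partial Fresnel integrals are bounded, so this is $O(\varepsilon)$ on every subinterval. Over the whole region it equals
$$\varepsilon\sqrt{2\pi}\,\sin(\psi(x_0)-\pi/4)+o(\varepsilon).$$

Finally, $\log\|T\|$ is the maximum over solutions of the increment of $\log R$, and $\psi(x_0)$ can be prescribed freely. Both claims follow. ∎

### 5.2. The construction

Let $X_j=4^j$ for $j\ge1$. Let $U_j$ be the bump of Lemma 10, extended by zero, with $N=X_j$ and parameters $\varepsilon_j,M_j$ satisfying (15) as $j\to\infty$. Put
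$$V(x)=\sum_jU_j(x-X_j-s_j),\qquad s_j\in[0,X_j].$$
The $j$-th term is supported in $[X_j,3X_j]$, and $V\to0$. An interval $[x,2x]$ meets at most two of these supports. By Lemma 10, (13) holds on every compact $K\subset(0,\infty)$.

So for **every** choice of $(s_j)$, the potential $V$ is universal. By Corollary 2(b), $\mu$ has no atoms in $(0,\infty)$. The essential spectrum is $[0,\infty)$, since $V\to0$.

**Lemma 11.** *Let $h$ be a gauge function such that, for every $c>0$,*
$$\big(X_{n+1}h(1/X_{n+1})\big)^{1/2}\exp\Big(-c\sum_{j\le n}\varepsilon_j^2\Big)\to0. \tag{17}$$
*Choose the $s_j$ independently and uniformly in $[0,X_j]$. Then almost surely $\mu|_{(0,\infty)}$ is carried by a set of zero $h$-Hausdorff measure.*

*Proof.* It suffices to treat $K=[1/r,r]$ for each integer $r\ge2$.

Let $T_j$ be the transfer matrix across $U_j$, and put $\nu_j=\log\|T_j\|$. By Lemma 10, $\nu_j$ is comparable to $\varepsilon_j$ for large $j$, uniformly on $K$. We have
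$$R_u(X_{j+1})=R_u(X_j)\,|T_j\operatorname{Rot}(ks_j)e|,$$
where $\operatorname{Rot}$ is the free rotation and $e$ is a unit vector determined by $k$ and $s_1,\dots,s_{j-1}$.

The average of $|T_je|^{-1}$ over all unit vectors $e$ is
$$\frac1{2\pi}\int_0^{2\pi}(\cosh2\nu_j+\sinh2\nu_j\cos t)^{-1/2}dt=1-\frac{\nu_j^2}4+O(\nu_j^3).$$
The average over $s_j\in[0,X_j]$ differs from this by $O(1/X_j)$, which is summable. Successive conditioning gives
$$\mathbb E\int_KR_u(X_{n+1})^{-1}d\xi\le C\exp\Big(-c\sum_{j\le n}\varepsilon_j^2\Big).$$
By (17) and Fatou's lemma, almost surely
$$\liminf_{n\to\infty}\ \big(Lh(1/L)\big)^{1/2}\int_KR_u(L)^{-1}d\xi=0,\qquad L=X_{n+1}. \tag{18}$$

Fix such a realization. Partition $K$ into intervals $I$ with $\kappa/(2L)\le|I|\le\kappa/L$, where $\kappa=\min(1,2/\sqrt r)$. Then $|I|\le1/\tau$ throughout $K$. For large $n$, (7) and (14) give
$$\mu(I)\le \frac C{L\,R_u(L)^{2}}\qquad\text{at every energy }\xi\in I .$$
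Take square roots, average over $\xi\in I$, and sum over $I$:
$$\Sigma_n:=\sum_I\sqrt{\mu(I)h(|I|)}\le C\big(Lh(1/L)\big)^{1/2}\int_KR_u(L)^{-1}d\xi .$$
By (18), $\Sigma_n$ is summable along a subsequence.

Let $K_n$ be the union of the intervals with $\mu(I)\ge h(|I|)$. Then
$$\sum_{I\subset K_n}h(|I|)\le\Sigma_n,\qquad \mu(K\setminus K_n)\le\Sigma_n .$$
Along the subsequence, $\limsup K_n$ has zero $h$-Hausdorff measure and full $\mu$-measure in $K$. ∎

### 5.3. Choice of parameters

**Part (a).** Put $b_j=\min(1,X_j\Gamma(3X_j)^2)$. Since $\int_{3X_j}^{3X_{j+1}}\Gamma^2\le9X_j\Gamma(3X_j)^2$, we have $\sum b_j=\infty$. Set
$$B_j=1+\sum_{i\le j}b_i,\qquad \varepsilon_j^2=\frac{b_j}{B_j},\qquad M_j=\sqrt{B_j}.$$
Then $M_j\to\infty$, $M_j\le\sqrt{j+1}$ and $\varepsilon_jM_j\le1$, so (15) holds. Moreover,
$$\|U_j\|_\infty^2=\frac{\varepsilon_j^2M_j}{X_j}\le\frac{b_j}{X_j}\le\Gamma(3X_j)^2,$$
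so $|V|\le\Gamma$.

By the Abel–Dini theorem, $\sum\varepsilon_j^2=\infty$. Thus (17) holds for $h(t)=t$. By Lemma 11, $\mu|_{(0,\infty)}$ is almost surely singular. It has no atoms, so it is singular continuous.

**Part (b).** By hypothesis, $\eta_n=n^{-1}\log^+\big(X_{n+1}h(1/X_{n+1})\big)\to0$. Set
$$\varepsilon_n=\sup_{m\ge n}\max(\eta_m,1/m)^{1/4},\qquad M_n=1/\varepsilon_n\le n^{1/4}.$$
The sequence $\varepsilon_n$ decreases to $0$, and (15) holds. Since $\|U_n\|_\infty^2=\varepsilon_n/X_n$, we have $V=o(x^{-1/2})$.

The expression in (17) is at most $\exp(\frac12n\varepsilon_n^4-cn\varepsilon_n^2)$. This tends to $0$, because $\varepsilon_n\to0$ and $n\varepsilon_n^2\ge\sqrt n$. Applying Lemma 11 to $h$ and to the gauge $t$ completes the proof. ∎
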